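# A short self-contained proof of Chiba's theorem on 2-factors with $k$ cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba proved that an $m$-connected graph of order $n\ge 5k-2$ has a 2-factor with exactly $k$ cycles if every independent set of size $\lceil m/k\rceil+1$ contains two vertices with degree sum at least $n$. His proof uses insertible vertices and three earlier theorems, due to Brandt et al., Enomoto, and Fujita et al. We give a short proof of the full theorem that uses none of these. It consists of two elementary extremal arguments and relies on no outside result.

## 1. Introduction

Graphs are finite and simple, and "disjoint" means vertex-disjoint. A *2-factor* is a family of disjoint cycles covering all the vertices. We write $\sigma_t$ for the least degree sum of an independent set of size $t$, with $\sigma_t=\infty$ if there is no such set.

**Theorem 1** (Chiba [3]). *Let $k,m$ be positive integers, let $\ell=\lceil m/k\rceil$, and let $G$ be an $m$-connected graph of order $n\ge 5k-2$. Suppose that*

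> $(*)$ *every independent set of size $\ell+1$ contains two vertices with degree sum at least $n$.*

*Then $G$ has a 2-factor with exactly $k$ cycles.*

In the notation of [3], condition $(*)$ is $\sigma_2^{\ell+1}\ge n$. The case $k=1$ is due to Yamashita [9] and contains the theorems of Ore [8] and of Chvátal and Erdős [4].

### The known proof

To my knowledge, Chiba's is the only previous proof of Theorem 1. It rests on three theorems.

- **Brandt, Chen, Faudree, Gould and Lesniak [2].** If $n\ge 4k$ and $\sigma_2\ge n$, then there is a 2-factor with exactly $k$ cycles. (As noted in [3], $n\ge 4k-1$ suffices.) This supplies the whole case $\ell=1$.
- **Fujita, Matsumura, Tsugaki and Yamashita [6].** If $k\ge2$, $n\ge 3k+2$ and $\sigma_3\ge 6k-2$, then there are $k$ disjoint cycles. This is used for $\ell=2$.
- **Enomoto [5].** If $n\ge 3k$ and $\sigma_2\ge 4k-1$, then there are $k$ disjoint cycles. This is used for $\ell\ge3$.

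For $\ell\ge 2$, Chiba then enlarges the $k$ cycles by adapting Ainouche's insertible vertices [1]. This takes an inductive insertion lemma, two further lemmas built on it, and degree counts on two different independent sets.

### What is new

The contribution is the proof. We keep the usual two stages, first finding $k$ disjoint cycles and then enlarging them, and simplify both.

1. **Both packing theorems are removed.** One direct argument, Proposition 2, serves for every $\ell$. Its statement is a special case of [6], but this case has a short proof: two vertex exchanges show that an optimal family of fewer than $k$ cycles misses at most four vertices.
2. **The theorem of Brandt et al. is removed.** The one configuration that needs separate treatment when $\ell=1$ is handled by a single exchange (Case 2 of Proposition 4).
3. **Insertible vertices are removed.** We only ever insert one path, in one piece, at an edge found by the pigeonhole principle. A suitable orientation lets us use one independent set instead of two (Case 1 of Proposition 4).

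A reader willing to quote [6], as Chiba does, may skip Section 2.

Several ideas are inherited. Choosing short cycles and then optimizing the remainder by exchanges is standard in cycle packing; see [5, 7]. Case 1 of Proposition 4 streamlines Chiba's argument, which builds on the successor argument of [4]. The splicing step used throughout Section 3 appears at the end of his proof.

### Notation

For a vertex set or subgraph $A$, let $|A|$ be its number of vertices, and let $d_A(v)$ be the number of $G$-neighbours of $v$ in $A$. A *leaf* of a forest is a vertex of degree at most 1. Every cycle is given an orientation, and $v^+$ and $v^-$ denote the successor and predecessor of $v$.

## 2. Finding $k$ disjoint cycles

**Proposition 2.** *If $k\ge 2$, then every graph $G$ of order $n\ge 5k-2$ with $\sigma_3\ge 6k-1$ has $k$ disjoint cycles.*

*Proof.* Suppose not. Choose a family $\mathcal D$ of disjoint cycles with as many triangles as possible, then as many 4-cycles as possible, and so on. Subject to this, let the graph $F$ induced by the uncovered vertices have as many edges as possible. Call such a family *optimal*. We have $|\mathcal D|\le k-1$.

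No cycle of $G$ is shorter than every member of $\mathcal D$ that it meets, since it could replace those members. Hence $F$ is a forest and the members of $\mathcal D$ have no chords. Moreover:

> **(1)** If a vertex $v$ of $F$, or of a longest member of $\mathcal D$, has at least three neighbours on a member $D$ not containing $v$, then $D$ is a triangle.

Indeed, $v$ and an arc of $D$ form a cycle of length at most $|D|/3+2$, which is less than $|D|$ if $|D|>3$.

**Step 1: $F$ has at most four vertices and no independent triple.**

Consider any independent triple $X$ in $F$ with $\sum_{v\in X}d_F(v)\le4$. It sends at least $6k-5>6(k-1)$ edges to the members of $\mathcal D$, and so at least seven to one member $T$. Some $z\in X$ has at least three neighbours on $T$, so $T$ is a triangle by (1). Therefore some $a\in T$ is adjacent to all of $X$.

Exchange $z$ and $a$, that is, replace $T$ by the triangle $T-a+z$. The uncovered graph loses $d_F(z)$ edges and gains at least two. By optimality:

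> **(2)** Every $z\in X$ that is adjacent to all of $T$ has $d_F(z)\ge2$.

In particular, $F$ has no three independent leaves, so its maximum degree is at most 2. This holds for *every* optimal family.

Suppose $|F|\ge5$. A disconnected union of paths on at least five vertices has three independent leaves, so $F$ is a path $p_1\dots p_f$. Take $X=\{p_1,p_3,p_f\}$ above. By (2), each of $p_1,p_f$ has at most two neighbours on $T$. Hence each has exactly two, and $p_3$ has three.

Exchange $p_1$ with its non-neighbour $c\in T$. The uncovered graph loses only the edge $p_1p_2$ and gains $cp_3$, so the new family is optimal. But $p_3$ now has three uncovered neighbours $p_2,p_4,c$, a contradiction.

Thus $|F|\le4$. An independent triple in $F$ would then consist of leaves, so there is none.

Since $n\ge 8$, the family $\mathcal D$ is nonempty. Let $C$ be a longest member, and put $B=V(C)\cup V(F)$.

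**Step 2: $|C|\le5$.**

Otherwise let $X$ consist of six consecutive vertices of $C$. It splits into two independent triples, so its degree sum is at least $12k-2$. By (1), each vertex of $F$ has at most two neighbours on $C$, so $\sum_{v\in X}d_B(v)\le12+8$. Thus $X$ sends at least $12k-22>12(k-2)$ edges to the other members of $\mathcal D$, and at least 13 to one member $T$.

Some $z\in X$ has at least three neighbours on $T$, so $T$ is a triangle by (1). Therefore some $a\in T$ has at least five neighbours in $X$. Of the three disjoint edges of $C$ covering $X$, one contains neither $z$ nor a non-neighbour of $a$. This edge forms a triangle with $a$, disjoint from the triangle $T-a+z$. Replacing $C$ and $T$ by these two triangles contradicts optimality.

**Step 3: the contradiction.**

All members of $\mathcal D$ now have length at most 5. If $t$ of them are triangles, then
$$5k-2\le n\le |F|+5(k-1)-2t .$$
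As $|F|\le4$, this gives $|F|\ge3$ and $t=0$. By optimality, $G$ is triangle-free. By (1), each vertex of $B$ has at most $2(k-2)$ neighbours outside $B$. Hence:

> **(3)** Every independent triple $X\subseteq B$ has $\sum_{v\in X}d_B(v)\ge 6k-1-6(k-2)=11$.

Take nonadjacent leaves $x,y$ of $F$. Each has at most two neighbours on $C$ by (1), so $d_B(x),d_B(y)\le3$. Each $v\in C$ has $d_B(v)\le4$, because its neighbours in $F$ are independent. By (3), every vertex of $C$ is therefore adjacent to $x$ or $y$. Since $G$ is triangle-free, we can write $C=c_1c_2c_3c_4$, with $x$ adjacent to $c_1,c_3$ and $y$ adjacent to $c_2,c_4$.

Applying (3) to $\{x,c_2,c_4\}$ and $\{y,c_1,c_3\}$ shows that each $c_i$ has two neighbours in $F$. Consecutive vertices of $C$ have no common neighbour, so $|F|=4$. Having no independent triple, the forest $F$ has a perfect matching $\{e,e'\}$.

Since $G$ is triangle-free, each $c_i$ is adjacent to exactly one end of $e$ and one end of $e'$, and consecutive $c_i$ are adjacent to different ends. So $c_1c_2$ with $e$, and $c_3c_4$ with $e'$, span two disjoint 4-cycles. Replacing $C$ by them contradicts optimality. $\square$

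## 3. Enlarging the cycles

We use two standard counts. The second is Ore's [8].

**Lemma 3.** *Let $P$ be a path in $G$ with ends $a$ and $b$, where $a=b$ if $|P|=1$.*

*(i) Let $R$ be a union of disjoint cycles, disjoint from $P$. If $d_R(a)+d_R(b)>|R|$, then $P$ can be spliced into one of these cycles, between two consecutive vertices.*

*(ii) Let $|P|\ge3$ and $W\supseteq V(P)$. If $d_W(a)+d_W(b)\ge|W|$, then $G[W]$ has a cycle containing $V(P)$.*

*Proof.* (i) The sets $\{w\in R: aw\in E(G)\}$ and $\{w\in R: bw^+\in E(G)\}$ have total size greater than $|R|$, so they share a vertex $w$. Put $P$ between $w$ and $w^+$.

(ii) We may assume that $a$ and $b$ are nonadjacent and have no common neighbour in $W\setminus V(P)$. Then $d_P(a)+d_P(b)\ge|P|$. Write $P=v_1\dots v_p$ with $v_1=a$. By the pigeonhole principle, $av_{i+1}$ and $bv_i$ are both edges for some $1\le i<p$. Take the cycle $v_1\dots v_iv_pv_{p-1}\dots v_{i+1}v_1$. $\square$

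The next statement, which needs no bound on $n$, also appears in [3, Section 4].

**Proposition 4.** *Let $G$ be an $m$-connected graph of order $n$ satisfying $(*)$ with $\ell=\lceil m/k\rceil$. If $G$ has $k$ disjoint cycles, then it has a 2-factor with exactly $k$ cycles.*

*Proof.* Choose $k$ disjoint cycles covering as many vertices as possible, and suppose that a vertex $x$ is uncovered. Let $H$ be the component containing $x$ of the graph induced by the uncovered vertices. Let $S$ be the set of covered vertices with a neighbour in $H$. Any distinct $u,v\in S$ are joined by a path $uHv$ whose interior is nonempty and lies in $H$.

By maximality, no two vertices of $S$ are consecutive on a chosen cycle. So some covered vertex lies outside $S$, and $S$ separates it from $H$. Hence $|S|\ge m$.

Let $C$ be a chosen cycle for which $U=S\cap V(C)$ is largest, so that $|U|\ge\ell$. Let $R$ be the union of the other $k-1$ cycles.

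**Case 1: $|U|\ge2$.**

Call a vertex $v\notin R$ *rich* if $d_R(v)>|R|/2$, and *poor* otherwise. By Lemma 3(i), a path in $G-R$ with rich ends can be spliced into $R$. Maximality therefore shows that $x$ is poor, and also:

> **(4)** No cycle of $G-R$ that meets $H$ covers all of $C$, or all of $C$ except a path with rich ends.

For distinct $u,v\in U$, the cycle formed by $uHv$ and the arc of $C$ from $v$ forward to $u$ omits from $C$ exactly the arc from $u^+$ to $v^-$. So (4) gives:

> **(5)** For distinct $u,v\in U$, the vertices $u^+$ and $v^-$ are not both rich.

If two vertices of $U$ have rich successors, then by (5) none has a rich predecessor. Reversing $C$ if necessary, we may thus assume that *at most one vertex of $U$ has a rich successor*.

For $u\in U$, let $u^*$ be the first poor vertex after $u$ on $C$. By (5), it exists and comes before the next vertex of $U$. So $x$ and the vertices $u^*$ are at least $\ell+1$ distinct poor vertices. By $(*)$, two of them, $a$ and $b$, are adjacent or have degree sum at least $n$. Since $u^*=u^+$ with at most one exception, we may name them so that $a=u^*$ for some $u\in U$, and either $b=x$ or $b=v^+$ with $v\in U\setminus\{u\}$.

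There is a path $Q$ in $G-R$ from $u^+$ to $b$ that covers $C$ and meets $H$:

- If $b=x$, go forward along $C$ from $u^+$ to $u$, and then through $H$ to $x$.
- If $b=v^+$, go forward from $u^+$ to $v$, through $H$ to $u$, and then backward along $C$ to $v^+$.

Let $P$ be the possibly empty part of $Q$ strictly before $a$. All its vertices are rich. The vertex $b$ has no neighbour in $V(P)\cup\{a\}$, since such an edge would close a final segment of $Q$ into a cycle violating (4). In particular, $a$ and $b$ are nonadjacent, so $d(a)+d(b)\ge n$.

Put $W=V(G)\setminus(V(R)\cup V(P))$. Since $a,b$ are poor and $d_P(b)=0$,
$$d_W(a)+d_W(b)\ge n-|R|-|P|=|W| .$$
The path $Q-P$ runs from $a$ to $b$ and contains $a$, $u$ and a vertex of $H$. By Lemma 3(ii), some cycle of $G[W]$ contains all its vertices. This cycle violates (4).

**Case 2: $U=\{u\}$.**

Now $\ell=1$, and each chosen cycle contains at most one vertex of $S$. Put $s=|S|\le k$, and note that $d(x)\le|H|-1+s$. A vertex $y\in C-u$ has no neighbour in $H$, so $(*)$ applied to $\{x,y\}$ gives
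$$d(y)\ge n-d(x)\ge (n-|H|-1)-(s-2).$$
Thus $s\ge2$, and:

> **(6)** Each vertex of $C-u$ is adjacent to all but at most $s-2$ of the other vertices of $G-H$.

Exactly $s-1$ cycles of $R$ meet $S$, and at most $2(s-2)$ edges are missing between $\{u^-,u^+\}$ and $R$. So for one of these cycles, say $D$, at most one edge between $\{u^-,u^+\}$ and $D$ is missing. Let $v\in S\cap V(D)$. Wherever the missing edge lies, one of $u^-,u^+$ is adjacent to $v$ and the other is adjacent to both $v^-$ and $v^+$. By symmetry, assume that $u^-v$, $u^+v^-$ and $u^+v^+$ are edges.

Replace $v$ by $u^+$ on $D$, turning $R$ into $R'$, and replace $C$ by the cycle $uHvu^-u$. The resulting $k$ disjoint cycles cover a vertex of $H$ and all previously covered vertices outside $P=C-\{u^-,u,u^+\}$.

If $P$ is nonempty, it is a path, and by (6) each of its ends has at most $k-2$ non-neighbours in $R'$. Since $|R'|\ge3(k-1)>2(k-2)$, Lemma 3(i) splices $P$ into $R'$. Whether or not $P$ is empty, we have contradicted maximality. $\square$

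## 4. Proof of Theorem 1

By Proposition 4, it suffices to find $k$ disjoint cycles.

Let $k=1$. If $G$ had no cycle, it would be a tree of order $n\ge3$. Then $m=\ell=1$, and two leaves would violate $(*)$.

Let $k\ge2$. Every vertex has degree at least $m\ge(\ell-1)k+1$. Together with $(*)$, this gives
$$
\sigma_3\ \ge\
\begin{cases}
3n/2 & \text{if } \ell=1,\\
n+k+1 & \text{if } \ell=2,\\
3(2k+1) & \text{if } \ell\ge3.
\end{cases}
$$
Since $n\ge5k-2$, each of these bounds is at least $6k-1$. Proposition 2 now gives $k$ disjoint cycles. $\square$
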